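\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tn}{\mathbin{\&}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fs}{\operatorname{fs}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\YC}{\mathsf{YC}}

\begin{document}
\begin{frontmatter}
\title{Quantitative FS-domains via finite-valued separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Yang proved that quantitative FS-domains over a continuous $t$-norm are continuous and form a symmetric monoidal closed category. We give a short proof from the definitions. Finite separation is expressed by a finite-valued function lying between a map and the identity, and the function-space estimate becomes one chain of four inequalities. Continuity and closure under function spaces are obtained even for left-continuous $t$-norms. The classification of Cartesian closedness and the compactness criterion for symmetric objects follow in the same language.
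\end{abstract}
\end{frontmatter}

\section{Introduction}

Jung's FS-domains are continuous dcpos that remain continuous when function spaces are formed \cite{Jung,AJ}. Chen and Yang \cite{CY} recently extended them to fuzzy orders over a continuous $t$-norm $T$. Their main theorem says that quantitative FS-domains are continuous and form a symmetric monoidal closed subcategory of the category of Yoneda-complete fuzzy ordered sets, whose closed structure is due to Lai and Zhang \cite{LZ}. They also show that this subcategory is Cartesian closed only for $T=\min$, and that a symmetric object belongs to it exactly when it is compact.

The proof in \cite{CY}, the only one we know, works with ideals. It uses an algebraic characterization of ideals, direct images, and the Fubini theorem for weighted colimits. Its central step concerns function spaces. Jung sorted maps into finitely many classes according to how their values compare with a finite set. In a fuzzy order these comparisons are real numbers, so Chen and Yang partition a cube $[0,1]^{M\times N}$ into small cells and control the errors by uniform continuity of $T$.

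We show that these numbers need never be compared. Fix a level $r<1$ first, write $x\le_r y$ when $x$ is below $y$ to degree at least $r$, and choose one separating point for each argument. This gives functions $m$ and $n$ with finite image, usually not monotone, such that $f\le_r m\le_r\id_X$ and $g\le_r n\le_r\id_Y$. Then every fuzzy-order-preserving $h\colon X\to Y$ satisfies
\[
 ghf\le_r ghm\le_r nhm\le_r hm\le_r h,
\]
and the middle term takes only finitely many values as $h$ varies. This replaces the partition and the error estimates. Continuity reduces to the pigeonhole principle, and one elementary lemma on diagonal nets replaces the calculus of weighted colimits. No result of \cite{CY} is used, and we also prove the facts from \cite{LZ} that we need.

Several ingredients are borrowed. The map $h\mapsto ghf$, its squaring, and the choice of representatives come from Jung's proof \cite{Jung}; see also \cite[Section~II-2]{CLD}. The pigeonhole argument is the classical reason why a finitely separated map is pointwise way below the identity. Heckmann \cite{Heckmann} described classical finite separation by continuous nondeterministic functions with finite image. The description of approximate identities by nets appears in \cite[Proposition~3.3]{CY}. Our contribution is the use of the functions $nhm$ at a fixed level, and the resulting shorter argument.

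Section~\ref{sec:prelim} collects the facts on Yoneda limits. Section~\ref{sec:fs} proves the main theorem, Theorem~\ref{thm:main}. Sections~\ref{sec:ccc} and~\ref{sec:sym} recover the two companion theorems; the main theorem does not depend on them.

\section{Preliminaries}\label{sec:prelim}

The material in this section is known \cite{LZ,Zhang}. Proofs are included to make the paper self-contained.

\subsection{Fuzzy orders and graded inequalities}

Fix a continuous $t$-norm $T$ and write $r\tn s=T(r,s)$. Powers $r^n$ are taken with respect to $\tn$, with $r^0=1$. The residual is given by $t\le r\Rightarrow s$ if and only if $r\tn t\le s$.

A \emph{fuzzy ordered set} is a nonempty set $X$ with values $X(x,y)\in[0,1]$ such that $X(x,y)\tn X(y,z)\le X(x,z)$, and such that $X(x,y)=X(y,x)=1$ holds exactly when $x=y$. Put
\[
 x\le_r y\quad\Longleftrightarrow\quad X(x,y)\ge r .
\]
For arbitrary functions into $X$, the relation $\le_r$ is understood pointwise. A map is \emph{fuzzy-order-preserving} if it preserves every $\le_r$, and $X$ is \emph{pointed} if the partial order $\le_1$ has a least element. We use the following rules without comment:
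\begin{itemize}
 \item if $x\le_r y\le_s z$, then $x\le_{r\tn s}z$;
 \item $s^n\to1$ as $s\to1$, for each fixed $n$;
 \item if $x\le_{s^n\tn r}y$ for a fixed $n$ and all $s<1$, then $x\le_r y$.
\end{itemize}

\subsection{Limits, ideals and continuous approximation}

A net $(x_i)$ is \emph{forward Cauchy} if for every $s<1$ there is $i_0$ with $x_j\le_s x_k$ whenever $k\ge j\ge i_0$. We write $x_i\nearrow c$ if $(x_i)$ is forward Cauchy and $c$ is its \emph{Yoneda limit}, that is,
\[
 X(c,z)=\liminf_i X(x_i,z),\qquad\forall z\in X.
\]
Yoneda limits are unique. We call $X$ \emph{complete} if all its forward-Cauchy nets have Yoneda limits. A fuzzy-order-preserving map is \emph{continuous} if it preserves them. Complete objects and continuous maps form the category $\YC_T$. As usual, ``frequently'' means ``on a cofinal set of indices''.

\begin{lemma}\label{lem:limit}
A forward-Cauchy net $(x_i)$ has Yoneda limit $c$ if and only if
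\begin{enumerate}
 \item[\textup{(U)}] for every $s<1$, eventually $x_i\le_s c$; and
 \item[\textup{(L)}] whenever $x_i\le_r z$ frequently, $c\le_r z$.
\end{enumerate}
In that case $X(x_i,z)\to X(c,z)$ for every $z$.
\end{lemma}

\begin{proof}
Let $x_i\nearrow c$. Taking $z=c$ gives (U). Suppose that $x_i\le_r z$ frequently, and let $s<1$. Every large $j$ has some $k\ge j$ with $x_j\le_s x_k\le_r z$. Hence $c\le_{s\tn r}z$, which gives (L). Conversely, (U) yields $X(c,z)\le\liminf_iX(x_i,z)$, and (L) yields $\limsup_iX(x_i,z)\le X(c,z)$. This proves the converse and the last assertion.
\end{proof}

A fuzzy-order-preserving map preserves forward-Cauchy nets and condition (U). To prove it continuous, one therefore checks only (L).

A \emph{fuzzy lower set} is a function $\lambda\colon X\to[0,1]$ with $X(x,y)\tn\lambda(y)\le\lambda(x)$. Put $\sub(\varphi,\lambda)=\bigwedge_x(\varphi(x)\Rightarrow\lambda(x))$. We write $c=\sup\varphi$ if $X(c,z)=\sub(\varphi,X(-,z))$ for all $z$. An \emph{ideal} is a fuzzy lower set of the form $\varphi(z)=\liminf_iX(z,x_i)$ with $(x_i)$ forward Cauchy, and the net is said to \emph{generate} it.

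\begin{lemma}\label{lem:ideal}
Let $(x_i)$ generate the ideal $\varphi$. Then $\varphi(x_i)\to1$, and
\[
 \sub(\varphi,\lambda)=\liminf_i\lambda(x_i)
\]
for every fuzzy lower set $\lambda$. In particular, $\sup\varphi=c$ if and only if $x_i\nearrow c$.
\end{lemma}

\begin{proof}
The forward-Cauchy condition gives $\varphi(x_i)\to1$. Since $\sub(\varphi,\lambda)\tn\varphi(x_i)\le\lambda(x_i)$, we get $\sub(\varphi,\lambda)\le\liminf_i\lambda(x_i)$. Conversely, suppose that $\lambda(x_j)\ge r$ eventually. Then $r\tn X(z,x_j)\le\lambda(z)$ for all large $j$ and all $z$, so $r\tn\varphi\le\lambda$, that is, $r\le\sub(\varphi,\lambda)$. For the last assertion take $\lambda=X(-,z)$.
\end{proof}

For complete $X$, the \emph{way-below degree} is
\begin{equation}\label{eq:waybelow}
 w_X(z,x)=\bigwedge_{\varphi\text{ ideal}}\bigl(X(x,\sup\varphi)\Rightarrow\varphi(z)\bigr).
\end{equation}
If each $w_X(-,x)$ is an ideal with supremum $x$, then $X$ is a \emph{continuous quantitative domain}.

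\subsection{Products and function spaces}

The tensor product $X\otimes Y$ and the Cartesian product $X\times Y$ consist of pairs, with hom-values $X(x,x')\tn Y(y,y')$ and $X(x,x')\wedge Y(y,y')$, respectively. We write $[X,Y]$ for the set of \emph{continuous} maps, with hom-values $\bigwedge_xY(hx,kx)$. It contains the constant maps. Put $E_X=[X,X]$.

\begin{proposition}\label{prop:ambient}
Let $X,Y,Z$ be complete.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item $X\otimes Y$ and $X\times Y$ are complete, with coordinatewise limits.
 \item $[X,Y]$ is complete, with pointwise limits.
 \item Let $b(x,y)\in Z$ be continuous in each variable separately. If $x_i\nearrow x$ and $y_i\nearrow y$, then $b(x_i,y_i)\nearrow b(x,y)$.
 \item $\YC_T$ is symmetric monoidal closed, with tensor $\otimes$, singleton unit and internal hom $[X,Y]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A net of pairs is forward Cauchy exactly when both coordinates are. Apply the last assertion of Lemma~\ref{lem:limit} and the continuity of $T$ and $\min$.

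(b) Let $(h_i)$ be forward Cauchy, and let $hx$ be the limit of $(h_ix)$. If $h_j\le_s h_k$ for all $k\ge j$, then $h_j\le_s h$, by (U) at each point. So $(h_i)$ and $h$ satisfy (U), and they satisfy (L) because it holds at each point. It remains to show that $h$ is continuous.

Fix $s<1$ and consider only indices $i$ so large that $h_i\le_s h$. If $x\le_r x'$, then $h_ix\le_{s\tn r}hx'$, so $hx\le_{s\tn r}hx'$ by (L). If $x_j\nearrow x$ and $hx_j\le_r z$ frequently, then $h_ix_j\le_{s\tn r}z$ frequently in $j$. Continuity of $h_i$ gives $h_ix\le_{s\tn r}z$, and (L) gives $hx\le_{s\tn r}z$. Let $s\to1$ in both conclusions.

(c) Changing one variable at a time shows that
\begin{equation}\label{eq:bimap}
 u\le_r u',\quad v\le_s v'\quad\Longrightarrow\quad b(u,v)\le_{r\tn s}b(u',v').
\end{equation}
Thus $(b(x_i,y_i))$ is forward Cauchy and satisfies (U). Suppose that $b(x_i,y_i)\le_r z$ frequently, and fix $s<1$. For all large $j,k$, a suitable $i\ge j,k$ gives $b(x_j,y_k)\le_{s^2}b(x_i,y_i)\le_r z$. Applying (L) in $j$ and then in $k$ yields $b(x,y)\le_{s^2\tn r}z$. Let $s\to1$.

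(d) By (a), (c) and \eqref{eq:bimap}, a function $b\colon Z\otimes X\to Y$ is continuous exactly when it is continuous in each variable. By (b), this says that $z\mapsto b(z,-)$ is a continuous map $Z\to[X,Y]$. So currying is the required natural bijection. The tensor of two continuous maps is continuous by (a). The usual associativity, symmetry and unit bijections preserve hom-values.
\end{proof}

Composition of continuous maps is continuous in each variable, by (b). Hence (c) gives, for composable nets of continuous maps,
\begin{equation}\label{eq:compose}
 f_i\nearrow f,\quad g_i\nearrow g\quad\Longrightarrow\quad g_if_i\nearrow gf .
\end{equation}

\section{Quantitative FS-domains}\label{sec:fs}

We restate the definition of Chen and Yang in terms of separators, and then prove continuity and the closure properties.

\subsection{From the separation degree to separators}

For complete $X$ and $f\in E_X$, the \emph{finite-separation degree} of \cite{CY} is
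\[
 \fs_X(f)=\bigvee_{M}\ \bigwedge_{x\in X}\ \bigvee_{a\in M}X(fx,a)\tn X(a,x),
\]
where $M$ ranges over the nonempty finite subsets of $X$.

\begin{definition}[{\cite[Definition~3.2]{CY}}]\label{def:fs}
A complete $X$ is a \emph{quantitative FS-domain} if some ideal $\eta$ on $E_X$ satisfies $\sup\eta=\id_X$ and $\eta\le\fs_X$. These objects form a full subcategory $\FS_T$ of $\YC_T$, and the pointed ones form a full subcategory $\FS_{T,\bot}$.
\end{definition}

\begin{definition}
An \emph{$r$-separator} of $f\in E_X$ is any function $m\colon X\to X$ with finite image such that $f\le_r m\le_r\id_X$. A \emph{separating net} on $X$ is a net $f_i\nearrow\id_X$ in $E_X$ such that, for every $r<1$, eventually $f_i$ has an $r$-separator.
\end{definition}

\begin{lemma}\label{lem:net}
A complete $X$ is a quantitative FS-domain if and only if it has a separating net.
\end{lemma}

\begin{proof}
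The function $\fs_X$ is a fuzzy lower set on $E_X$, because $E_X(f,g)\tn X(gx,a)\le X(fx,a)$ and $\tn$ preserves joins. Let $(f_i)$ generate an ideal $\eta$. By Lemma~\ref{lem:ideal}, the two conditions of Definition~\ref{def:fs} say that $f_i\nearrow\id_X$ and $\fs_X(f_i)\to1$.

If $\fs_X(f)>r$, there is a finite $M$ from which we can choose, for each $x$, a point $mx$ with $X(fx,mx)\tn X(mx,x)>r$. Both factors exceed $r$, so $m$ is an $r$-separator. Conversely, an $r$-separator $m$ gives $\fs_X(f)\ge r^2$, with $M=m(X)$. Hence $\fs_X(f_i)\to1$ exactly when, for every $r<1$, eventually $f_i$ has an $r$-separator.
\end{proof}

\subsection{Separators give continuous approximation}

\begin{theorem}\label{thm:continuous}
If $(f_i)$ is a separating net on $X$, then $w_X(-,x)$ is the ideal generated by $(f_ix)$. Consequently, every quantitative FS-domain is a continuous quantitative domain.
\end{theorem}

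\begin{proof}
Let $\rho$ be the ideal generated by $(f_ix)$. Its supremum is $x$, so taking $\varphi=\rho$ in \eqref{eq:waybelow} gives $w_X(-,x)\le\rho$. For the reverse inequality, let $\varphi$ be generated by a net $y_j\nearrow c$, and put $t=X(x,c)$. We must show that $t\tn\rho\le\varphi$. By Lemma~\ref{lem:ideal}, this means $\liminf_i\varphi(f_ix)\ge t$.

Let $f\in E_X$ have an $r$-separator $m$. As $m$ has finite image, some value $a$ is taken by $my_j$ frequently. For those $j$,
\[
 fy_j\le_r a\le_r y_j .
\]
Since $fy_j\nearrow fc$, the first inequality gives $fc\le_r a$. Since $\varphi(y_j)\to1$, the second gives $\varphi(a)\ge r$. Now $fx\le_t fc\le_r a$ yields $\varphi(fx)\ge t\tn r^2$. For each $r<1$ this applies to $f=f_i$ for all large $i$, as required.
\end{proof}

\begin{remark}
The explicit formula of \cite[Theorem~3.9]{CY} also follows. Let $\eta$ be generated by $(f_i)$, and put $\rho'(z)=\bigvee_f\eta(f)\tn X(z,fx)$. Then $\rho'(f_ix)\ge\eta(f_i)\to1$, so $\rho\le\rho'$ by Lemma~\ref{lem:ideal}. Since $\rho(f_ix)\to1$, the same lemma on $E_X$ gives $\eta(f)\le\rho(fx)$ for all $f$, so $\rho'\le\rho$. Thus $w_X(-,x)=\rho'$.
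\end{remark}

\subsection{Function spaces and products}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Let $X,Y$ be complete, and let $f\in E_X$ and $g\in E_Y$ have $r$-separators $m$ and $n$. Put $H=[X,Y]$ and define $C\in E_H$ by $Ch=ghf$. Then $C\circ C$ has an $r^4$-separator.
\end{lemma}

\begin{proof}
For every $h\in H$,
\begin{equation}\label{eq:chain}
 Ch=ghf\le_r ghm\le_r nhm\le_r hm\le_r h .
\end{equation}
The outer two steps apply the fuzzy-order-preserving maps $gh$ and $h$ to $f\le_r m$ and $m\le_r\id_X$. The inner two evaluate $g\le_r n\le_r\id_Y$ at the points $hmx$.

The function $nhm$ is determined by the restriction of $nh$ to $m(X)$, which is a function between the finite sets $m(X)$ and $n(Y)$. So only finitely many functions $nhm$ occur. For each of them choose one member of $H$ that produces it, and let $h^*$ be the member chosen for $nhm$. Then $h\mapsto h^*$ has finite image, and $nh^*m=nhm$.

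The chains \eqref{eq:chain} for $h$ and $h^*$ have the same middle term, so
\[
 Ch\le_{r^4}h^*\qquad\text{and}\qquad Ch^*\le_{r^4}h .
\]
Applying $C$ to the first inequality gives $CCh\le_{r^4}Ch^*\le_{r^4}h$. Hence $h\mapsto Ch^*$ is an $r^4$-separator of $C\circ C$.
\end{proof}

\begin{theorem}\label{thm:hom}
Let $X,Y\in\FS_T$. Then $H=[X,Y]$ belongs to $\FS_T$.
\end{theorem}

\begin{proof}
Take separating nets $(f_i)$ on $X$ and $(g_i)$ on $Y$. After reindexing both by the product of their index sets, we may assume that they have the same index set. Put $C_ih=g_ihf_i$.

If $f_j\le_s f_k$ and $g_j\le_s g_k$, then $C_j\le_{s^2}C_k$. So $(C_i)$ is forward Cauchy in $E_H$. By \eqref{eq:compose}, $C_ih\nearrow h$ for each $h$. Limits in $E_H$ are pointwise, so $C_i\nearrow\id_H$, and \eqref{eq:compose} gives $C_i\circ C_i\nearrow\id_H$. This net is separating by Lemma~\ref{lem:key}.
\end{proof}

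\begin{proposition}\label{prop:products}
Let $X,Y\in\FS_T$. Then $X\otimes Y$, $X\times Y$ and every retract of $X$ in $\YC_T$ belong to $\FS_T$.
\end{proposition}

\begin{proof}
Take $(f_i)$ and $(g_i)$ as above. On either product, the continuous maps $(x,y)\mapsto(f_ix,g_iy)$ form a forward-Cauchy net with pointwise limit the identity. If $m,n$ are $r$-separators of $f_i,g_i$, then $(x,y)\mapsto(mx,ny)$ is an $r^2$-separator of the $i$th map.

If $e\colon Z\to X$ and $q\colon X\to Z$ are continuous and $qe=\id_Z$, then $qf_ie\nearrow\id_Z$, and $qme$ is an $r$-separator of $qf_ie$.
\end{proof}

\subsection{The closed structure}

\begin{theorem}[{\cite[Theorem~3.13]{CY}}]\label{thm:main}
Let $T$ be a continuous $t$-norm. All objects of $\FS_T$ are continuous quantitative domains. Both $\FS_T$ and $\FS_{T,\bot}$ are symmetric monoidal closed full subcategories of $\YC_T$, with tensor $\otimes$, singleton unit and internal hom $[X,Y]$.
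\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{thm:continuous}. The singleton lies in both categories. By Theorem~\ref{thm:hom} and Proposition~\ref{prop:products}, $\FS_T$ is closed under $[-,-]$ and $\otimes$. For pointed $X$ and $Y$, the pair $(\bot_X,\bot_Y)$ is least in $X\otimes Y$, and the constant map at $\bot_Y$ is least in $[X,Y]$. The structure of Proposition~\ref{prop:ambient}(d) therefore restricts to both full subcategories.
\end{proof}

\begin{remark}
So far, continuity of $T$ has been needed only to compute limits in $X\otimes Y$. Everywhere else it was enough that $\tn$ preserves joins. Hence Theorems~\ref{thm:continuous} and~\ref{thm:hom} hold, with the same definitions and proofs, for every \emph{left-continuous} $t$-norm.

When $\fs_X(f)$ and $\fs_Y(g)$ exceed $r$, Lemma~\ref{lem:key} gives $\fs_H(C\circ C)\ge r^8$, whereas \cite[Proposition~3.11]{CY} gives $r^4$. The exponent plays no role in the theorems, since $r$ tends to $1$.
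\end{remark}

\section{Cartesian closedness}\label{sec:ccc}

Testing exponentials on finite objects to obtain $p^2=p^3$ is the method of Lai and Luo \cite{LL}, adapted in \cite{CY}. We use a version in which the verification is integer arithmetic.

\begin{lemma}\label{lem:finite}
A finite fuzzy ordered set $X$ belongs to $\FS_T$, and every fuzzy-order-preserving map defined on $X$ is continuous.
\end{lemma}

\begin{proof}
For $s<1$ close enough to $1$, the relations $\le_s$ and $\le_1$ on $X$ coincide. A forward-Cauchy net is thus eventually increasing in a finite poset, hence eventually constant. This gives completeness and the assertion about maps. Finally, $\id_X$ is a $1$-separator of itself, so the constant net at $\id_X$ is separating.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.3]{CY}}]
Each of $\FS_T$ and $\FS_{T,\bot}$ is Cartesian closed if and only if $T=\min$.
\end{theorem}

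\begin{proof}
If $T=\min$, then $\otimes=\times$ and Theorem~\ref{thm:main} applies. Conversely, suppose that one of the two categories is Cartesian closed. By Propositions~\ref{prop:ambient}(a) and~\ref{prop:products}, its binary products are the objects $X\times Y$. Its terminal object is the singleton.

Fix $p<1$. Give $B=\{0,1,2,3\}$ the fuzzy order $B(u,v)=p^{\max(v-u,0)}$, and consider its subsets $P=\{0,1\}$ and $A=\{0,2\}$. All three are finite and pointed, the largest integer being the least element. Put $h_i(a)=i+a/2$ for $a\in A$ and $i=0,1,2$. For $i=0,1$ define
\[
 F_i\colon P\times A\to B,\qquad F_i(u,a)=h_{i+u}(a).
\]
Separating the cases $a'-a=2$ and $a'\le a$, we find
\[
 F_i(u',a')-F_i(u,a)\le\max(u'-u,\ a'-a,\ 0).
\]
So $F_i$ is fuzzy-order-preserving, and it is a morphism by Lemma~\ref{lem:finite}.

Identify the points of the exponential $B^A$ with the morphisms $A\to B$. The transposes of $F_0$ and $F_1$ send $0\le_p1$ to $h_0\le_p h_1$ and $h_1\le_p h_2$. Hence $(h_0,0)\le_{p^2}(h_2,2)$ in $B^A\times A$. Evaluation gives $0\le_{p^2}3$ in $B$, that is, $p^2\le p^3$. Thus $p^2=p^3=p^4$, and every square is idempotent.

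By the intermediate value theorem, every element of $[0,1]$ is a square. For $r\le s$ we then have $r=r\tn r\le r\tn s\le r$, so $T=\min$.
\end{proof}

\section{Symmetric objects and compactness}\label{sec:sym}

Call $X$ \emph{symmetric} if $X(x,y)=X(y,x)$ for all $x,y$. Its \emph{ball topology} is generated by the sets $\{y:X(x,y)>r\}$ with $r<1$. As in \cite{CY}, we use the theorem that a uniform space is compact if and only if it is complete and totally bounded \cite[Chapter~6]{Kelley}.

\begin{theorem}[{\cite[Theorem~5.2]{CY}}]
A symmetric fuzzy ordered set $X$ is a quantitative FS-domain if and only if its ball topology is compact.
\end{theorem}

\begin{proof}
The relations $\le_r$ with $r<1$ form a base of a Hausdorff uniformity. It induces the ball topology, since $X(x,y)>r$ implies $X(x,y)\tn s>r$ for some $s<1$.

Cauchy nets are forward Cauchy. The converse follows by comparing two late terms with a common later term. For such a net, (U) is topological convergence, and it implies (L) because $c\le_s x_i\le_r z$ frequently for every $s<1$. So the two notions of completeness agree, and we may assume that $X$ is complete.

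By symmetry, total boundedness says exactly that $\id_X$ has an $r$-separator for every $r<1$. If this holds, the constant net at $\id_X$ is separating. Conversely, let $(f_i)$ be separating and let $r<1$. For large $i$, condition (U) in $E_X$ and symmetry give $\id_X\le_r f_i\le_r m$, where $m$ is an $r$-separator of $f_i$. Thus $\id_X\le_{r^2}m$ with $m$ of finite image, and $X$ is totally bounded.
\end{proof}

For the product $t$-norm and $X(x,y)=e^{-d(x,y)}$, the ball topology is that of the metric $d$. A nonempty metric space is therefore a quantitative FS-domain exactly when it is compact.

\section*{Declaration on the use of generative AI}
This paper was written by an AI system. Its proofs have not been refereed or formally verified.

\end{document}
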